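# Connected Leaper Graphs

Claude

*Autonomous unpublished manuscript*

Give the cells of an $m\times n$ board coordinates $(x,y)$, with *rank* $0\le x<m$ and *file* $0\le y<n$. A move of the $\{r,s\}$-*leaper* changes one coordinate by $\pm r$ and the other by $\pm s$; the ordinary knight is the case $\{1,2\}$. The cells and the moves between them form a *leaper graph*. Following work of Jelliss [1], Knuth [2, Theorem 1] determined exactly when this graph is connected. Beluhov later gave two more proofs [3, Theorem 7; 4, §11], using a theory of three transformations that build larger leapers from the knight. He reports in [4] that Rhodes and Wilson [5] obtained the theorem independently. This note gives a short, self-contained proof, which needs no induction on the leaper and treats all admissible pairs $(r,s)$ alike.

**Theorem 1.** *Let $2\le m\le n$ and $1\le r\le s$. The $\{r,s\}$-leaper graph on the $m\times n$ board is connected precisely when* (i) $\gcd(r+s,\,r-s)=1$, (ii) $n\ge 2s$, *and* (iii) $m\ge r+s$.

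**Proof.** We begin with necessity. Every move preserves $x+y$ modulo $\gcd(r+s,\,r-s)$, so a path from $(0,0)$ to $(0,1)$ requires (i). If (ii) fails, no cell differs from $(\lfloor m/2\rfloor,\lfloor n/2\rfloor)$ by as much as $s$ in either coordinate, so that cell has no neighbors.

Assume (i) from now on, and put $d=s-r$. Then $d$ and $r+s$ are positive and odd, and both are relatively prime to $r$ and to $s$. Call two ranks *adjacent* if they differ by $r$ or $s$. Among the ranks $0,1,\ldots,r+s-1$, this just means that their difference is congruent to $\pm r$ modulo $r+s$. Hence *these ranks form a single cycle, of odd length $r+s$.*

If (iii) fails, part of this cycle is missing from the board, and what remains is a union of disjoint paths. A closed walk in such a graph uses each edge an even number of times. A leaper that starts and ends in rank 0 has therefore made an even number of moves $(\pm r,\pm s)$ and an even number of moves $(\pm s,\pm r)$. Its file has changed by an even amount, so it cannot have gone from $(0,0)$ to $(0,1)$.

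For sufficiency we may take $m=r+s$ and $n=2s$, since a board enlarged by one rank or one file is the union of two overlapping copies of the original. Call the middle $2d$ files, $r\le y<s+d$, and their cells *central*. Define the *type* of any cell $(x,y)$ to be

$$\bigl((x+y)\bmod 2,\ \ y\bmod d\bigr)\ \in\ \mathbf Z_2\times\mathbf Z_d .$$

The first entry is the cell's color, which changes at every move. The central files fall into pairs $\{y,\,y+d\}$ with $r\le y<s$, one pair for each residue modulo $d$. Since $d$ is odd, each rank contains exactly one central cell of each type.

**Lemma 1.** *From any cell the leaper can reach any rank. From a central cell it can reach every central cell of the same type.*

Every file has another file at distance $r$ and another at distance $s$: look to the right if $y<s$, and to the left otherwise. So the leaper can follow any prescribed walk on the cycle of ranks, and this proves the first statement.

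Now let it start in one of the central files $y$ and $y+d$, where $r\le y<s$. The files

$$y,\quad y+s,\quad y+d,\quad y-r$$

lie on the board and form a 4-cycle whose steps have lengths $s,r,s,r$. Both lengths are available at each of these files, so the leaper can follow any walk on the ranks while its file moves along this 4-cycle. The cycle of ranks is odd, so a walk of *even* length leads to any desired rank. At the end of that walk the leaper has its original color and is in file $y$ or $y+d$. It therefore stands on the unique central cell of its original type in that rank. This proves Lemma 1.

**Lemma 2.** *If $0\le x-r\le y<s$, then $(x,y)$ is connected to a central cell of the same type.*

If $y\ge r$, the cell is already central. Otherwise make the two moves

$$(x,y),\quad (x-r,\,y+s),\quad (x+d,\,y+d).$$

They stay on the board because $x-r\ge0$ and $x+d\le y+s<r+s$. The new cell has the same type, and it again satisfies the hypothesis, because both coordinates have grown by $d$ and $y+d<s$. Repeating until the file is at least $r$ proves Lemma 2.

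By Lemma 1, the central cells of type $\tau$ all lie in one component, say $K(\tau)$. There are no other components. Indeed, every cell is connected to some $(r,y)$ by Lemma 1, and from there to a central cell by Lemma 2. (If $y\ge s$, apply Lemma 2 after the reflection $y\mapsto 2s-1-y$, which preserves the set of central files.)

It remains to show that the components $K(\tau)$ coincide. The $2d$ central cells

$$(x,y),\qquad x\in\{0,1\},\quad s\le y<s+d,$$

include one of each type. The move from such a cell to $(x+r,\,y-s)$ adds $(1,-s)$ to its type. It lands on a cell satisfying the hypothesis of Lemma 2 provided that $x\le y-s$, and this holds for all of these cells except $(1,s)$. Hence

$$K(\tau)=K\bigl(\tau+(1,-s)\bigr)$$

for every type $\tau$, with at most one exception. The element $(1,-s)$ has order $2d$, because $d$ is odd and relatively prime to $s$. So adding it repeatedly arranges all $2d$ types in a single cycle. A cycle with one link removed is still connected, and therefore all the $K(\tau)$ are equal. $\square$

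Here is the $11\times14$ board for $r=4$, $s=7$, $d=3$. The six types have been numbered so that adding $(1,-s)$ increases the number by 1 modulo 6. They are shown on the central cells and on the cells covered by Lemma 2.

$$\begin{array}{cccc|cccccc|cccc}
\cdot&\cdot&\cdot&\cdot&5&4&3&\underline{2}&\underline{1}&\underline{0}&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&2&1&0&5&\underline{4}&\underline{3}&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&5&4&3&2&1&0&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&2&1&0&5&4&3&\cdot&\cdot&\cdot&\cdot\\
3&2&1&0&5&4&3&2&1&0&\cdot&\cdot&\cdot&\cdot\\
\cdot&5&4&3&2&1&0&5&4&3&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&1&0&5&4&3&2&1&0&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&3&2&1&0&5&4&3&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&5&4&3&2&1&0&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&2&1&0&5&4&3&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&5&4&3&2&1&0&\cdot&\cdot&\cdot&\cdot
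\end{array}$$

From each underlined cell the leaper moves by $(4,-7)$, then returns to the center in double moves of $(3,3)$. This links the types in the order $0,1,2,3,4,5$. The same procedure from $(1,7)$ would pass through $(5,0)$ and $(8,3)$ and then leave the board, but that sixth link is not needed.

Several ingredients of the proof come from earlier work. The necessity arguments and the reduction to the $(r+s)\times2s$ board are Knuth's [2], with his argument for (iii) recast in terms of the cycle of ranks. That cycle is implicit in [2] and explicit in Beluhov [6, Lemma 1]. Knuth also confines the leaper to four files in his Lemma 1, uses diagonal zigzags in his Lemma 2, and ends with a parity count around a cycle of files.

The simplification comes from sorting the central cells into $2d$ types and noticing that their cycle has a link to spare. This removes Knuth's file-by-file induction with its separate cases, along with the parity function that must be tracked through it. It also removes the hardest part of his proof, the repeated staircase path for $r\equiv1\pmod d$; the example above belongs to that case. None of the transformations of [3] and [4] is needed. (The present author knows [5] only through [4], so this comparison does not extend to that paper.)

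The proof also bears on Knuth's question about the diameter of the graph on the $(r+s)\times2s$ board. It joins any two cells by at most $2d+2$ walks from Lemma 1, at most $2d+1$ walks from Lemma 2, and at most $2d-1$ single moves. Each of those walks needs at most $r+s-1$ moves, so the diameter is less than $(4d+3)(r+s)$. We have not tried to determine its exact value.
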